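\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Br}{\mathbf{\Sigma}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\title{Seifert fibred L-spaces dominated by alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be the two-fold branched cover of a Montesinos link. We prove that $Y$ is an L-space if and only if it receives a degree one map from the two-fold branched cover of a non-split alternating link. We also give alternating knots whose $\pi$-orbifold groups map onto those of non-alternating knots. This answers, in the negative, the branched cover and orbifold analogues of a question of Silver and Whitten. Their original question, about knot groups, is not decided here.
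\end{abstract}

\maketitle

The $\pi$-orbifold group of a link $L$ is the quotient of the link group by the squares of the meridians \cite{BZ}. It contains the fundamental group of the two-fold branched cover $\Br(L)$ with index two. An epimorphism of knot groups taking meridians to meridians therefore induces an epimorphism of $\pi$-orbifold groups, and this in turn induces one between the groups of the branched covers. Silver and Whitten ask whether the target of a peripheral-preserving epimorphism from an alternating knot group must again belong to an alternating knot \cite[Section 4, Q3]{SW}. We do not settle their question as posed. We show that the answer is negative for both induced relations, and for branched covers we determine exactly which Montesinos links occur as targets.

\begin{theorem}\label{thm:main}
Let $Y$ be a closed, oriented Seifert fibred space over $S^2$, that is, the two-fold branched cover of a Montesinos link. There is a non-split alternating link $L$ with a degree one map $\Br(L)\to Y$ if and only if $Y$ is an L-space.
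\end{theorem}

\begin{theorem}\label{thm:orb}
For every odd $q\ge3$ there is a meridian-preserving epimorphism from the $\pi$-orbifold group of the alternating pretzel knot $P(3,q,q)$ onto that of the non-alternating pretzel knot $P(2,-3,q)$. The target is infinite when $q\ge7$.
\end{theorem}

Here an L-space is a rational homology sphere $Y$ for which $\HFhat(Y)$ has rank $|H_1(Y;\bZ)|$. The branched cover of a non-split alternating link is an L-space \cite{OSz}, and its fundamental group is not left-orderable \cite{BGW,Greene}. The proof of the latter fact also obstructs maps to the Seifert fibred spaces that are not L-spaces (see Section \ref{sec:Wada}), so the content of Theorem \ref{thm:main} is that there is no further obstruction. The Seifert fibred L-spaces are described by an arithmetic condition on their invariants (see Section \ref{sec:class}). Our main step converts this condition into an explicit branched cover of the base sphere, along which the fibration pulls back to the branched cover of an alternating Montesinos link (see Proposition \ref{prp:covers}). Theorem \ref{thm:orb} is a short, independent calculation (see Section \ref{sec:orb}).

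Theorem \ref{thm:main} has a consequence for a weakening of left-orderability introduced by Bowditch \cite{Bowditch}. An element $a$ of a subset $A$ of a group is \emph{extreme} if there is no $g\ne1$ with both $ga$ and $g^{-1}a$ in $A$. The group is \emph{diffuse} if each non-empty finite subset has an extreme element (see \cite{LWM} for the equivalence with Bowditch's definition).

\begin{corollary}\label{cor:diffuse}
Let $Y\ne S^3$ be a closed, oriented Seifert fibred space over $S^2$. Then $\pi_1(Y)$ is diffuse if and only if it is left-orderable.
\end{corollary}

The corresponding equivalence for amenable groups is due to Linnell and Witte Morris \cite{LWM}. It fails for a closed hyperbolic three-manifold found by Dunfield \cite[Appendix]{KR}, and by Proposition \ref{prp:extreme} that manifold shows that Theorem \ref{thm:main} cannot be extended to all three-manifolds with non-left-orderable fundamental group. The question of Silver and Whitten has an affirmative answer when the source is a two-bridge knot \cite{SW}; epimorphisms between two-bridge link groups are constructed by Ohtsuki, Riley and Sakuma \cite{ORS}. The closest earlier work on the orbifold relation is that of Boileau, Kitano and Nozaki \cite{BKN}, who show that a link dominated in this sense by a Montesinos link is either a Montesinos link or a connected sum of a restricted kind.

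\section{On the classification of Seifert fibred L-spaces}\label{sec:class}

Let $t=(t_1,\ldots,t_k)$ be a list of rational numbers, integers allowed, and write $t_i=\beta_i/\alpha_i$ in lowest terms with $\alpha_i>0$. Let $F$ be the complement in $S^2$ of small disjoint discs about points $z_1,\ldots,z_k$, with boundary curves $x_1,\ldots,x_k$. Define $Y(t)$ by Dehn filling $F\times S^1$ along the curves $\alpha_ix_i-\beta_ih$, where $h$ is the circle factor. Up to orientation, $Y(t)$ is the two-fold branched cover of the Montesinos link $M(t)$, the closure of the horizontal sum of the rational tangles $t_1,\ldots,t_k$ \cite{Montesinos}.

The manifold $Y(t)$ is unchanged if we reorder the entries, insert a zero, or add to the entries integers with sum zero. Negating every entry reverses the orientation, and $Y(t)$ is a rational homology sphere exactly when $\sum t_i\ne0$. In particular, each manifold in Theorem \ref{thm:main} has the form
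\[Y(r_1,\ldots,r_n,-b),\qquad 1>r_1\ge\cdots\ge r_n>0,\quad b\in\bZ.\]

\begin{proposition}\label{prp:alt}
If $\sum t_i\ne0$ and $\sum\fl{t_i}\ge0$, then $Y(t)$ is the two-fold branched cover of a non-split alternating link.
\end{proposition}

\begin{proof}
After redistributing the integer parts, every $t_i$ is non-negative. Each tangle then has a diagram given by a continued fraction with non-negative terms, and these diagrams combine to an alternating diagram of $M(t)$. The link is not split because $Y(t)$ is a rational homology sphere. Passing to the mirror corrects the orientation if necessary.
\end{proof}

Lisca and Stipsicz show that a Seifert fibred rational homology sphere over $S^2$ is an L-space if and only if it has no foliation transverse to the fibres \cite{LS}. Such foliations are classified by work of Eisenbud, Hirsch and Neumann, of Jankins and Neumann, and of Naimi. Together these results read as follows.

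\begin{theorem}[\cite{EHN,JN,Naimi,LS}]\label{thm:class}
Let $Y=Y(r_1,\ldots,r_n,-b)$ be a rational homology sphere, in the form above, with $n\ge3$. Then $Y$ fails to be an L-space if and only if one of the following holds:
\begin{itemize}
\item[(1)] $2\le b\le n-2$;
\item[(2)] $b=1$, and there are coprime integers $0<a<m$ with $r_1<a/m$, $r_2<(m-a)/m$ and $r_3<1/m$;
\item[(3)] $b=n-1$, and (2) holds for $-Y=Y(1-r_n,\ldots,1-r_1,-1)$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prp:reduce}
Let $Y$ be a Seifert fibred L-space over $S^2$. Either $Y$ is the two-fold branched cover of a non-split alternating link or, up to orientation, $Y=Y(r_1,\ldots,r_n,-1)$ where $n\ge3$ and
\begin{equation}\tag{$*$}\label{star}
r_3\ge\frac1m\quad\text{for every reduced fraction }\frac am\text{ with }r_1<\frac am<1-r_2.
\end{equation}
\end{proposition}

\begin{proof}
If $n\le2$ then $Y$ is $S^3$ or a lens space, and we take the unknot or a two-bridge link. Suppose $n\ge3$. Proposition \ref{prp:alt} covers the case $b\le0$. Reversing orientation replaces $b$ by $n-b$, so it covers $b\ge n$ as well. By Theorem \ref{thm:class} the only remaining case, up to orientation, is $b=1$ with condition (2) false. This is \eqref{star}.
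\end{proof}

\section{On Wada's presentation}\label{sec:Wada}

Fix a diagram of a link $L$. Take one generator for each arc, and impose the relation $w=vu^{-1}v$ at each crossing with over-arc $v$ and under-arcs $u$ and $w$.

\begin{theorem}[Wada \cite{Wada}, see also \cite{Przytycki}]\label{thm:Wada}
Setting any one generator of this presentation equal to $1$ gives a presentation of $\pi_1(\Br(L))$.
\end{theorem}

The next proof is the extremal generator argument of Boyer, Gordon and Watson \cite{BGW} (compare Greene \cite{Greene}), with an extreme element in place of a largest one.

\begin{proposition}\label{prp:extreme}
If $L$ is a non-split alternating link, then every homomorphism from $\pi_1(\Br(L))$ to a diffuse group is trivial. In particular, this holds for left-orderable targets.
\end{proposition}

\begin{proof}
Choose an alternating diagram of $L$. It is connected, and we may assume that it has a crossing. Label each arc by the image of its generator. Let $a$ be an extreme element of the set of labels, and let $E$ be the set of arcs labelled $a$.

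If the over-arc at a crossing lies in $E$, then the crossing relation shows that the under-arcs are labelled $g^{-1}a$ and $ga$ for some $g$. Hence $g=1$, and both under-arcs lie in $E$.

Now form a directed graph on the set of arcs, with two arrows for each crossing, from the over-arc to the under-arcs. This graph is connected. Each arc of an alternating diagram passes over one crossing and has two ends, so each vertex has two outgoing and two incoming arrows. No arrow leaves $E$, and by counting no arrow enters $E$. Thus every arc lies in $E$. One of the labels is $1$, so all of them are.

Finally, a left-orderable group also has a right-invariant order, and the largest element of a finite set in such an order is extreme. So left-orderable groups are diffuse.
\end{proof}

\section{On the $\pi$-orbifold group of a Montesinos link}\label{sec:orb}

The $\pi$-orbifold group of $M(t_1,\ldots,t_k)$ has the standard presentation
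\[G(t)=\langle h,s_1,\ldots,s_k\mid s_i^2=(s_ih)^2=1,\ (s_is_{i+1})^{\alpha_i}=h^{\beta_i}\rangle,\]
with indices taken modulo $k$. To see this, cut $S^3$ into the $k$ tangle balls along discs with a common boundary circle, which represents $h$. The meridians at the two left ends of the $i$th tangle are $s_i$ and $s_ih$, and those at the two right ends are $s_{i+1}$ and $s_{i+1}h$. The disc separating the two strings of the tangle gives the last relation. Note that each $s_i$ conjugates $h$ to $h^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:orb}]
The group of $P(2,-3,q)$ is $G(\frac12,-\frac13,\frac1q)$. Call its involutive generators $a,b,c$, so that
\[(ab)^2=h,\qquad (bc)^3=h^{-1},\qquad (ca)^q=h.\]
The group of $P(3,q,q)$ is $G(\frac1q,\frac13,\frac1q)$, and we set
\[h\mapsto h,\qquad s_1\mapsto a,\qquad s_2\mapsto cbc,\qquad s_3\mapsto c.\]
The images of the $s_i$ are meridians that invert $h$. The relations $(s_2s_3)^3=h$ and $(s_3s_1)^q=h$ become $(cb)^3=h$ and $(ca)^q=h$, which hold. For the remaining relation we use $cbc=bcb\,h^{-1}$ and $ab=h\,ba$. Since $h$ commutes with words of even length in $a,b,c$,
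\[a\cdot cbc=ab\cdot cb\cdot h^{-1}=h\cdot bacb\cdot h^{-1}=b(ca)^{-1}b.\]
The $q$th power of this element is $bh^{-1}b=h$, as required. We obtain a homomorphism whose image contains $a,b,c$ and $h$.

The standard diagram of $P(2,-3,q)$ is a reduced, non-alternating Montesinos diagram, so this prime knot is not alternating \cite{LT}. Killing $h$ in its $\pi$-orbifold group leaves the $(2,3,q)$ triangle reflection group, which is infinite for $q\ge7$.
\end{proof}

Modulo $h$, this homomorphism comes from the classical triangle made of two copies of the $(2,3,q)$ triangle (compare Knapp \cite{Knapp}).

\section{On branched covers of the base}\label{sec:covers}

Throughout this section fix $n\ge3$ and rational numbers $1>r_1\ge\cdots\ge r_n>0$, with $r_i=\beta_i/\alpha_i$ attached to the point $z_i\in S^2$. By a \emph{cover} we mean an orientation-preserving branched covering $f\colon S^2\to S^2$, which may also be branched away from the $z_i$. Writing $m_y$ for the local degree of $f$ at $y$, define the \emph{surplus} of $f$ by
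\[\sigma(f)=\sum_{i=1}^n\ \sum_{y\in f^{-1}(z_i)}\fl{m_yr_i}\ -\ \deg f.\]
For example, the identity has surplus $-1$. We will see in Section \ref{sec:end} that covers of non-negative surplus give rise to alternating links.

\begin{proposition}\label{prp:covers}
If \eqref{star} holds, then there are two covers of non-negative surplus whose degrees differ by one.
\end{proposition}

We need three lemmas: one extracts integers from \eqref{star}, one builds a cover from these integers, and one combines covers.

\begin{lemma}\label{lem:Farey}
Suppose that \eqref{star} holds and that $r_1+r_2<1$. Then there are integers $p,p'$ and $q,q'\ge2$ such that $p'q-pq'=1$ and
\[r_1\ge\frac pq,\qquad r_2\ge1-\frac{p'}{q'},\qquad r_3\ge\frac1{q+q'}.\]
\end{lemma}

\begin{proof}
Let $a/m$ be a fraction of least denominator in the open interval $(r_1,1-r_2)$. Let $p/q$ and $p'/q'$ be its Farey parents, so that
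\[0\le\frac pq<\frac am<\frac{p'}{q'}\le1,\qquad a=p+p',\quad m=q+q',\quad p'q-pq'=1.\]
The parents have smaller denominators and so lie outside the interval. This gives the first two inequalities, and \eqref{star} gives the third.

Since $1/m\le r_3\le r_1<a/m$, we have $a\ge2$. Since $1/m\le r_3\le r_2<(m-a)/m$, we have $m-a\ge2$. If $q=1$, then $p=0$ and $p'=1$, so $a=1$. If $q'=1$, then $p'=1$ and $q-p=1$, so $m-a=1$. Both are excluded, hence $q,q'\ge2$.
\end{proof}

Recall that a connected bipartite graph in $S^2$ with $d$ edges determines a cover of degree $d$ branched only over $z_1,z_2,z_3$ (see \cite{LZ}). The preimages of $z_1$ and $z_2$ are the black and the white vertices, with local degree equal to the valence. A face with $2j$ sides contains a single preimage of $z_3$, of local degree $j$. As in the work of Pakovich and Zvonkin on weighted trees \cite{PZ}, an edge of weight $w$ stands for $w$ parallel edges enclosing $w-1$ bigons.

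\begin{lemma}\label{lem:dessin}
Let $q,q'\ge2$ be coprime and put $m=q+q'$. There is a cover of degree $2qq'$ having
\begin{itemize}
\item $2q'$ points of local degree $q$ over $z_1$,
\item $2q$ points of local degree $q'$ over $z_2$, and
\item two points of local degree $m$, and at least one of local degree $1$, over $z_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide $[0,qq']$ in two ways, into $q'$ black intervals of length $q$ and into $q$ white intervals of length $q'$. Take these $m$ intervals as vertices. Join a black interval to a white one when their interiors meet, and weight the edge by the length of the overlap. As $q$ and $q'$ are coprime, the two subdivisions share no interior division point. The graph is therefore connected and has $m-1$ edges, so it is a tree $T$. The weights sum to $q$ at each black vertex and to $q'$ at each white vertex. The black interval $u$ and the white interval $v$ that contain $0$ are joined by an edge of weight $\min(q,q')\ge2$.

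Let $T'$ be a second copy of $T$, with corresponding vertices $u'$ and $v'$. Lower the weights of $uv$ and $u'v'$ by one, and add edges $uv'$ and $u'v$ of weight one. All weights remain positive, and the total weight at each vertex is unchanged. The resulting graph consists of the square $uvu'v'$ with a tree attached at each corner. Draw the trees at $u$ and $v$, which have $m-2$ edges in all, inside the square. Draw those at $u'$ and $v'$ outside. There are then two faces, each with $4+2(m-2)=2m$ sides.

This weighted graph has $2m$ edges and total weight $2qq'$. Replacing weights by parallel edges leaves the two faces intact and creates $2qq'-2m$ bigons. This number is positive, because $(q-1)(q'-1)\ge2$. The associated cover has the stated properties.
\end{proof}

\begin{lemma}\label{lem:glue}
For $j=1,2$ let $f_j$ be a cover, and let $y_j\in f_j^{-1}(z_3)$ have local degree $\ell_j$. There is a cover $f$ of degree $\deg f_1+\deg f_2$, with a point of local degree $\ell_1+\ell_2$ over $z_3$, such that
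\[\sigma(f)=\sigma(f_1)+\sigma(f_2)+\fl{(\ell_1+\ell_2)r_3}-\fl{\ell_1r_3}-\fl{\ell_2r_3}.\]
In particular, $\sigma(f)\ge\sigma(f_1)+\sigma(f_2)$.
\end{lemma}

\begin{proof}
Choose a short arc from $z_3$ that contains no other marked point and no other critical value of $f_1$ or $f_2$. Slit the domain of each $f_j$ along one lift of this arc starting at $y_j$, and glue the two slits crosswise. The result is a sphere, on which $f_1$ and $f_2$ combine to a cover $f$. The points $y_1$ and $y_2$ merge to a point of local degree $\ell_1+\ell_2$. The far ends of the slits form a simple critical point, which does not lie over any $z_i$. No other local degree changes, and the formula follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:covers}]
We first find a cover $f_0$ with $\sigma(f_0)\ge0$ that has a point of local degree $1$ over $z_3$.

{\bf Case 1:} $r_1+r_2\ge1$

Let $f_0$ be the cyclic cover of degree $d=\alpha_1\alpha_2$ branched over $z_1$ and $z_2$. It is unbranched over $z_3$, and $\sigma(f_0)=d(r_1+r_2-1)\ge0$.

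{\bf Case 2:} $r_1+r_2<1$

Take $p,p',q,q'$ from Lemma \ref{lem:Farey}, and let $f_0$ be the cover given by Lemma \ref{lem:dessin}. Then
\begin{align*}
\sigma(f_0)&\ge 2q'\fl{qr_1}+2q\fl{q'r_2}+2\fl{(q+q')r_3}-2qq'\\
&\ge 2q'p+2q(q'-p')+2-2qq'\\
&=2-2(p'q-pq')=0.
\end{align*}

In either case, use Lemma \ref{lem:glue} repeatedly to join $\alpha_3$ copies of $f_0$, merging one point of local degree $1$ from each copy into a single point of local degree $\alpha_3$. The resulting cover $f_1$ satisfies
\[\sigma(f_1)=\alpha_3\sigma(f_0)+\fl{\alpha_3r_3}\ge\beta_3\ge1.\]
Joining $f_1$ to the identity map by the same lemma gives a cover $f_2$ with $\deg f_2=\deg f_1+1$ and $\sigma(f_2)\ge\sigma(f_1)-1\ge0$.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:end}

It remains to pass from covers of the base to maps of three-manifolds. We use the familiar pull-back of a Seifert fibration (compare \cite{Rong}).

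\begin{proposition}\label{prp:pullback}
Let $Y=Y(r_1,\ldots,r_n,-1)$ be a rational homology sphere, and let $f$ be a cover of degree $d$ with $\sigma(f)\ge0$. Then there is a non-split alternating Montesinos link $L$ with a map $\Br(L)\to Y$ of degree $d$.
\end{proposition}

\begin{proof}
Write $t=(r_1,\ldots,r_n,-1)$, with the last entry attached to a point $z_{n+1}$. Choose the discs removed to form $F$ so small that they contain no critical values other than the $z_i$. Then $F'=f^{-1}(F)$ is a sphere with one hole for each point $y$ over one of the $z_i$. Let $t'$ be the list of the numbers $t'_y=m_yt_i$, so that $Y(t')$ is a Dehn filling of $F'\times S^1$.

The map $f\times\mathrm{id}\colon F'\times S^1\to F\times S^1$ takes the boundary curve $x_y$ to $m_yx_i$ and takes $h$ to $h$. If $t'_y=\beta'/\alpha'$, the filling curve $\alpha'x_y-\beta'h$ is sent to $\alpha'm_yx_i-\beta'h$. As $\beta'/(\alpha'm_y)=t_i$, this is an integer multiple of the filling curve $\alpha_ix_i-\beta_ih$. The map therefore extends over a meridian disc of each filling solid torus, with values in the corresponding solid torus of $Y$. It then extends over the remaining ball, since solid tori are aspherical. Counting preimages of a generic point of $F\times S^1$ shows that the resulting map $Y(t')\to Y$ has degree $d$.

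The local degrees over each $z_i$ sum to $d$. Hence
\[\sum_y t'_y=d\sum_i t_i\ne0\qquad\text{and}\qquad\sum_y\fl{t'_y}=\sigma(f)\ge0,\]
and Proposition \ref{prp:alt} applies to $Y(t')$.
\end{proof}

For example, let $Y=Y(\frac12,\frac25,\frac17,-1)$, which has infinite fundamental group and first homology of order $3$. Lemma \ref{lem:Farey} gives $q=2$ and $q'=5$. The cover of Lemma \ref{lem:dessin} then yields a map of degree $20$ onto $Y$ from the branched cover of the pretzel link $P(7,7,7,7,7,7)$ or its mirror.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $Y$ is an L-space. The class of non-split alternating links is closed under mirrors, so the orientation of $Y$ is immaterial. By Proposition \ref{prp:reduce} we may assume that $Y=Y(r_1,\ldots,r_n,-1)$ with $n\ge3$ and that \eqref{star} holds. Propositions \ref{prp:covers} and \ref{prp:pullback} provide non-split alternating links $L_1$ and $L_2$ whose branched covers map to $Y$ with degrees $d$ and $d+1$.

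Let $L$ be a connected sum of $L_2$ with the mirror of $L_1$. This link is non-split and alternating, and $\Br(L)=\Br(L_2)\#-\Br(L_1)$. Collapse the summing sphere to a point and apply the two maps, homotoped so that they agree at that point. The result is a map $\Br(L)\to Y$ of degree $(d+1)-d=1$.

Conversely, suppose that $Y$ is not an L-space. Boyer, Gordon and Watson prove that a closed Seifert fibred space fails to be an L-space exactly when its fundamental group is non-trivial and left-orderable \cite{BGW}. A degree one map induces a surjection of fundamental groups, so Proposition \ref{prp:extreme} rules out such a map from $\Br(L)$ to $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diffuse}]
Left-orderable groups are diffuse, as noted in Section \ref{sec:Wada}. If $\pi_1(Y)$ is not left-orderable then $Y$ is an L-space \cite{BGW}. By Theorem \ref{thm:main}, $\pi_1(Y)$ is then a non-trivial quotient of $\pi_1(\Br(L))$ for a non-split alternating link $L$. By Proposition \ref{prp:extreme} it is not diffuse.
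\end{proof}

\end{document}
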